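\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
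\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\At}{At}

\begin{document}

\title[The Resolution Property for Derived Schemes]{The Resolution Property for Derived Schemes\\ with Quasi-Projective Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vector bundles on derived schemes that need not carry an ample line bundle. We prove that a quasi-compact derived scheme over a field has the resolution property whenever its classical truncation has an ample line bundle, even if no power of that line bundle extends. In particular, its perfect complexes are resolved by vector bundles, and it is the quotient of a quasi-affine derived scheme by a general linear group. On the other hand, we show that the resolution property does not depend on the truncation alone: we construct a proper quasi-smooth derived scheme over $\CC$ which does not have it, although its truncation is a smooth variety.
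\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we ask whether a derived scheme has enough vector bundles, given that its classical truncation does. For ordinary schemes the existence of enough vector bundles is called the resolution property. It holds for quasi-projective schemes and for smooth separated varieties \cite[Exp.~II]{SGA6}, and by theorems of Totaro and Gross \cite{Totaro, Gross} it amounts to being a quotient of a quasi-affine scheme by $GL_r$. We refer to \cite{MS} for further results and for the history of the subject.

For derived schemes the usual argument works when there is an ample line bundle on the derived scheme itself, see \cite{AnnalaAmple} and, without Noetherian hypotheses, \cite{KST}. This is a real restriction. Annala \cite{Annala} found derived schemes in characteristic zero whose truncations are smooth projective hypersurfaces and whose Picard groups are trivial. To our knowledge it has remained open whether a derived scheme with quasi-projective truncation has the resolution property and, more generally, whether this property passes from the truncation to the derived scheme.

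We answer both questions over a field. The answer to the first is positive, with no finiteness assumption on the derived structure (Theorem \ref{thm:main}). We show that a power of the ample line bundle is a \emph{subbundle} of a vector bundle that extends. To find this bundle we lift a unipotent gerbe over projective space to the derived scheme. Direct images from the gerbe give perfect complexes with arbitrarily positive cohomology bundles. We then shorten these complexes, by taking cones of general maps, until a vector bundle is left.

The answer to the second question is negative, already for proper quasi-smooth derived schemes with smooth truncation (Theorem \ref{thm:counter}). The example rests on a non-projective Calabi--Yau threefold on which \emph{every} vector bundle, stable or not, satisfies an inequality of Bogomolov type.

\smallskip
\noindent \emph{Conventions.} Derived schemes are locally spectra of simplicial commutative rings. In characteristic zero we also use connective commutative dg algebras. For a derived scheme $X$ we put $X_n=(|X|,\tau_{\leq n}\cO_X)$, so that $X_0$ is the classical truncation. Complexes are quasi-coherent, and $\cH^i=\pi_{-i}$ denotes their cohomology sheaves, which are quasi-coherent sheaves on $X_0$. Fibre products, restrictions and direct images of complexes are derived. A \emph{vector bundle} on $X$ is a complex locally equivalent to $\cO_X^{\oplus r}$, with $r$ finite. A \emph{subbundle} of a vector bundle on a scheme is a subsheaf with locally free quotient.

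\begin{definition}[Resolution Property]
Let $X$ be a quasi-compact and quasi-separated derived scheme. We say that $X$ has the \emph{resolution property} if every quasi-coherent sheaf on $X_0$ is a quotient of a direct sum of sheaves $V|_{X_0}$, with $V$ a vector bundle on $X$. We say that $X$ has the \emph{strong resolution property} if every complex on $X$ receives a map from a direct sum of vector bundles which is surjective on $\cH^0$.
\end{definition}

\noindent The second condition implies the first; compare \cite[\S 1.7]{Khan}. We prove the stronger one in Theorem \ref{thm:main} and disprove the weaker one in Theorem \ref{thm:counter}.

\section{Obstructions to Extension and Thickenings of Projective Space}\label{sec:obs}

We will use the following standard facts of derived deformation theory, see \cite[\S 7.4]{HA}, \cite[Chapters 16, 17, 19]{SAG}, \cite{GR} and \cite{PV}. In the first two, $M=\pi_{n+1}\cO_X$.

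\begin{itemize}
\item[(F1)] The inclusion $X_n\subset X_{n+1}$ is a square-zero extension by $M[n+1]$, classified by a map $\kappa_n\colon \LL_{X_n}\to M[n+2]$. Conversely, every such map defines an extension. A morphism extends to given square-zero extensions of its source and target if there is a map between their ideals which is compatible, up to homotopy, with the classifying maps.

\item[(F2)] Let $V$ be a vector bundle on $X_n$ and put $E=V|_{X_0}$. The obstruction to extending $V$ to $X_{n+1}$ lies in $H^{n+3}(X_0,\End E\otimes M)$. For line bundles it is additive under tensor product. For $n=0$ it is, up to sign, the composite of the Atiyah class $\At(E)\colon E\to E\otimes\LL_{X_0}[1]$ with $\kappa_0$. Once $V$ is extended, the obstruction to extending a section lies in $H^{n+2}(X_0,E\otimes M)$. Vector bundles and sections on $X$ are the same as compatible systems of them on the $X_n$.

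\item[(F3)] Let $S\subset S'$ be a square-zero extension of derived algebraic stacks by a connective complex $J$, and let $g\colon Z\to S$ be an affine morphism. Then $g$ is the base change of an affine morphism $Z'\to S'$ if and only if the composite
\[
\LL_{Z/S}[-1]\longrightarrow g^*\LL_S\longrightarrow g^*J[1]
\]
is zero in $\Ext^2(\LL_{Z/S},g^*J)$. This class commutes with base change on $S'$. (For affine $S$ the space of extensions is the space of null-homotopies of the composite. The case of stacks follows by smooth descent.)

\item[(F4)] A morphism of perfect complexes on $X$, or of derived algebraic stacks over $X$, is an equivalence if it becomes one after base change to $X_0$.
\end{itemize}

From now until the end of Section \ref{sec:main}, $\PP=\PP^N$ is a projective space of dimension $N\geq 2$ over a prime field, with homogeneous coordinates $x_0,\dots,x_N$.

\begin{definition}[Thickenings of $\PP$]
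A \emph{thickening} of $\PP$ is a derived scheme $\cP$ over the same field, with $\cP_0=\PP$, such that the sheaves $\pi_k\cO_\cP$ are coherent and vanish for $k\gg0$.
\end{definition}

\begin{example}[A Thickening with no Ample Line Bundle]\label{ex:P3}
Let $\PP=\PP^3_\QQ$ and let $h\in H^1(\Omega^1_\PP)$ be the hyperplane class. Exterior multiplication by $h^2$ is a map $\kappa_0\colon\Omega^1_\PP\to\Omega^3_\PP[2]$. It defines a thickening with $\pi_1\cO=\Omega^3_\PP$. By (F2) the obstruction to extending $\cO_\PP(m)$ is $\pm mh^3$, which is non-zero for $m\neq0$. This is a variant of the examples in \cite{Annala}, and a shifted form of the non-projective double plane of \cite[Exercise III.5.9]{Har}.
\end{example}

The next lemma will reduce our problem to thickenings of $\PP$.

\begin{lemma}[Reduction to $\PP$]\label{lem:reduction}
Let $X$ be a derived scheme over the ground field of $\PP$, and let $f_0\colon X_0\to\PP$ be an affine morphism. For every $n$ there are an $n$-truncated thickening $\cP$ of $\PP$ and a morphism $f\colon X_n\to\cP$ extending $f_0$.
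\end{lemma}

\begin{proof}
For $n=0$ take $\cP=\PP$. Suppose that $f\colon X_n\to\cP$ has been constructed, and put $M=\pi_{n+1}\cO_X$. Since $f$ is affine, $f_*M$ is a quasi-coherent sheaf on $\PP$. It is therefore the filtered union of its coherent subsheaves. The class $\kappa_n$ of $X$ induces a map $\LL_\cP\to f_*M[n+2]$, that is, an element of $\Ext^{n+2}_\PP(\LL_\cP|_\PP,f_*M)$.

The thickening $\cP$ is almost of finite presentation, so $\LL_\cP|_\PP$ is bounded above and has coherent cohomology. Hence $\Ext^{n+2}_\PP(\LL_\cP|_\PP,-)$ commutes with filtered colimits of sheaves, and our map factors through $M'[n+2]$ for some coherent $M'\subset f_*M$. By (F1) the map $\LL_\cP\to M'[n+2]$ defines an $(n+1)$-truncated thickening $\cP'$, and $f$ extends to $X_{n+1}\to\cP'$.
\end{proof}

\section{Gerbes over $\PP^N$ and Locally Split Complexes}\label{sec:gerbes}

In this section and in the next one the ground field is $\QQ$, and $\cP$ is a fixed thickening of $\PP$. As Example \ref{ex:P3} shows, the line bundles $\cO_\PP(m)$ may fail to extend to $\cP$. We will replace them by complexes of the following kind.

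\begin{definition}[Locally Split Complexes]
A complex $\cE$ on $\cP$ is \emph{locally split of type} $p(t)=\sum_i p_it^i$ if it is Zariski locally equivalent to the finite sum $\bigoplus_i\cO_\cP^{\oplus p_i}[-i]$. The sheaves $E^i=\cH^i(\cE|_\PP)$ are then vector bundles of rank $p_i$ on $\PP$. We call them the \emph{cohomology bundles} of $\cE$.
\end{definition}

\begin{theorem}[Substitutes for $\cO(m)$]\label{thm:substitutes}
There is a vector bundle $Z$ of rank $r=\binom N2$ on $\PP$ with the following property. For every $m\in\ZZ$ there is a locally split complex on $\cP$ whose cohomology bundles are $(\bigwedge^iZ)(m)$, for $0\leq i\leq r$. Its type is $(1+t)^r$.
\end{theorem}

\subsection{The gerbes $\cG_d$}
For $I\subset\{0,\dots,N\}$ let $u_I\colon U_I\to\PP$ be the inclusion of the open set where $x_i\neq0$ for all $i\in I$. Put $K^j_\infty=\bigoplus_{|I|=j}u_{I*}\cO_{U_I}$. These sheaves form the augmented \v{C}ech complex of the standard cover, with differential $\delta$. For $d\geq1$ let $K^j_d\subset K^j_\infty$ be the subsheaf obtained by allowing, in the summand $I$, poles of order at most $d$ along the hyperplanes $x_i=0$, $i\in I$. Then
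\[
0\longrightarrow\cO_\PP\longrightarrow K^1_d\longrightarrow K^2_d\longrightarrow K^3_d\longrightarrow\cdots
\]
is the Koszul complex of $x_0^d,\dots,x_N^d$. It is an exact complex of vector bundles, so
\[
Z_d=\coker(K^1_d\to K^2_d)
\]
is a vector bundle of rank $r=\binom N2$. We write $Z_\infty=\varinjlim_d Z_d$.

Let $R_d=\Sym(K^1_d)/(\delta(1)-1)$. Thus $\Spec_\PP R_d$ is the affine bundle of linear forms $\lambda$ on $K^1_d$ with $\lambda(\delta(1))=1$. The vector group of linear forms $\mu$ on $K^2_d$ acts on it by $\lambda\mapsto\lambda+\mu\circ\delta$. We define
\[
\rho\colon\cG_d=\big[\Spec_\PP R_d\,/\,(K^2_d)^\vee\big]\longrightarrow\PP .
\]
Restriction of linear forms gives morphisms $\cG_{d'}\to\cG_d$ over $\PP$ for $d'\geq d$. The action is transitive on the fibres, with stabiliser $Z_d^\vee$. Hence $\PP$ is covered by affine open sets $U$, each contained in a standard chart $\mathbb{A}^N$, such that
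\begin{equation}\label{eq:triv}
\rho^{-1}(U)\cong U\times B,\qquad B=B\mathbb{G}_a^r .
\end{equation}

In characteristic zero, differentiation of cochains identifies the cohomology of a vector group with that of its Lie algebra \cite{Hochschild}. In particular $H^*(B,\cO)=\bigwedge^*\QQ^r$. More generally, for a quasi-coherent sheaf $F$ on $\PP$ we have
\begin{equation}\label{eq:CE}
\rho_*\rho^*F\simeq\cA_d\otimes F,\qquad 
\cA_d=\Big[R_d\to R_d\otimes K^2_d\to R_d\otimes\textstyle\bigwedge^2K^2_d\to\cdots\Big],
\end{equation}
compatibly with increasing $d$. Here $R_d$ sits in degree $0$, and the differential is the derivation that extends $\delta\colon K^1_d\to K^2_d$.

Filter $\cA_d$ by the subcomplexes $\Phi_n=\bigoplus_j\Sym^{n-j}K^1_d\otimes\bigwedge^jK^2_d$, where $\Sym^aK^1_d$ is identified with its image in $R_d$. Then $\Phi_1=[K^1_d\to K^2_d]$. The quotient $\Phi_n/\Phi_{n-1}$ is the $n$-th symmetric power of the complex $[K^1_d/\cO_\PP\to K^2_d]$, which is locally homotopy equivalent to $Z_d[-1]$. Therefore $(\Phi_n/\Phi_{n-1})\otimes F$ has a single cohomology sheaf, namely $\bigwedge^nZ_d\otimes F$ in degree $n$. Since $\Phi_{n-1}$ is zero in degrees $\geq n$, the connecting maps vanish and
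\begin{equation}\label{eq:cohA}
\cH^n(\cA_d\otimes F)=\textstyle\bigwedge^nZ_d\otimes F .
\end{equation}

The property of these gerbes that we need is the following.

\begin{lemma}[Locally Trivial Classes]\label{lem:kill}
Let $F$ be a quasi-coherent sheaf on $\PP$ and let $\theta\in H^i(\cG_d,\rho^*F)$, with $i\geq2$. Suppose that $\theta$ vanishes over each member of an open cover of $\PP$. Then its pull-back to $\cG_{d'}$ is zero for $d'\gg d$.
\end{lemma}

\begin{proof}
Put $\cA_\infty=\varinjlim_d\cA_d$, with the induced filtration $\Phi$. Cohomology on $\PP$ commutes with this colimit. By \eqref{eq:CE} and \eqref{eq:cohA} it is therefore enough to prove that the edge map
\begin{equation}\label{eq:edge}
H^i(\PP,\cA_\infty\otimes F)\longrightarrow H^0(\PP,\textstyle\bigwedge^iZ_\infty\otimes F)
\end{equation}
is injective. Call a sheaf acyclic if its higher cohomology vanishes. For $j\geq1$ and any quasi-coherent $G$, the sheaf $K^j_\infty\otimes G=\bigoplus u_{I*}(G|_{U_I})$ is acyclic. In particular $H^i(\PP,\Phi_1\otimes F)=0$ for $i\geq 2$.

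We claim that $\bigwedge^nZ_\infty\otimes F$ is acyclic for $n\geq2$. The complex $[\cO_\PP\to K^1_d\to K^2_d]$, placed in degrees $-2,-1,0$, is locally homotopy equivalent to $Z_d$. Take its $n$-th exterior power, tensor with $F$ and pass to the colimit. We obtain a finite left resolution of $\bigwedge^nZ_\infty\otimes F$ whose terms are direct sums of the sheaves
\[
\textstyle\bigwedge^a\cO_\PP\otimes\Sym^bK^1_\infty\otimes\bigwedge^cK^2_\infty\otimes F,\qquad a+b+c=n .
\]
Such a sheaf is zero unless $a\leq1$, and then $b+c\geq1$. As we are in characteristic zero, it is a direct summand of $K^1_\infty\otimes G$ or of $K^2_\infty\otimes G$ for some $G$, so it is acyclic. A sheaf with a finite left resolution by acyclic sheaves is acyclic, and the claim follows.

The cohomology sheaves of $(\cA_\infty/\Phi_1)\otimes F$ are the $\bigwedge^nZ_\infty\otimes F$ with $n\geq2$. By the claim, the $i$-th hypercohomology of this complex is the target of \eqref{eq:edge}. Thus the kernel of \eqref{eq:edge} is a quotient of $H^i(\PP,\Phi_1\otimes F)=0$.
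\end{proof}

\subsection{Lifting the gerbe}
By a \emph{lift of $\cG_d$ to $\cP_n$} we mean an affine morphism of derived algebraic stacks
\[
(\alpha,\gamma)\colon\cY\longrightarrow\cP_n\times\cG_d ,
\]
together with an identification of its base change to $\PP\times\cG_d$ with the graph $(\rho,\mathrm{id})\colon\cG_d\to\PP\times\cG_d$. By base change, a lift of $\cG_d$ gives a lift of $\cG_{d'}$ for all $d'\geq d$.

Lifts have a simple local form. Let $U$ be as in \eqref{eq:triv} and let $W\subset\cP_n$ be the open derived subscheme with $W_0=U$. Then $\gamma$ maps $\alpha^{-1}(W)$ into $U\times B$. The morphism
\begin{equation}\label{eq:localform}
(\alpha,\mathrm{pr}_B\circ\gamma)\colon\alpha^{-1}(W)\longrightarrow W\times B
\end{equation}
becomes the identity after base change to $U$, so it is an equivalence by (F4). Thus over $W$ the lift is the graph of a morphism $W\times B\to U$.

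\begin{prop}[Existence of Lifts]\label{prop:lift}
For every $n$ there is a $d$ such that $\cG_d$ has a lift to $\cP_n$.
\end{prop}

\begin{proof}
For $n=0$ the graph is a lift. Let $\cY$ be a lift of $\cG_d$ to $\cP_n$, and put $M=\pi_{n+1}\cO_\cP$. We apply (F3) to the square-zero extension $\cP_n\times\cG_d\subset\cP_{n+1}\times\cG_d$. By base change, $\alpha^*M$ is the direct image of $\rho^*M$ under $\cG_d\to\cY$. The restriction of $\LL_{\cY/\cP_n\times\cG_d}$ to $\cG_d$ is the cotangent complex of the graph, which is $\rho^*\Omega^1_\PP[1]$. So the obstruction to extending $\cY$ is a class
\[
\theta\in\Ext^2_{\cG_d}\big(\rho^*\Omega^1_\PP[1],\,\rho^*M[n+1]\big)=H^{n+2}\big(\cG_d,\rho^*(T_\PP\otimes M)\big).
\]

We show that $\theta$ vanishes over each open set $U$ as in \eqref{eq:triv}. Let $W\subset\cP_n$ and $W'\subset\cP_{n+1}$ be the corresponding affine open subschemes. Over $W$ the lift is the graph of a morphism $W\times B\to U\subset\mathbb{A}^N$. Up to homotopy, this morphism is given by $N$ elements of
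\[
H^0(W\times B,\cO)=\bigoplus_j\pi_j\cO(W)\otimes\textstyle\bigwedge^j\QQ^r .
\]
The maps $\pi_j\cO(W')\to\pi_j\cO(W)$ are all surjective. Hence the morphism extends to $W'\times B\to\mathbb{A}^N$, and the extension still lands in the open set $U$. Its graph extends $\cY$ over $W'$, so $\theta$ vanishes over $U$.

Since $n+2\geq2$, Lemma \ref{lem:kill} shows that $\theta$ pulls back to zero on $\cG_{d'}$ for some $d'$. This pull-back is the obstruction for the induced lift of $\cG_{d'}$, which therefore extends to $\cP_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:substitutes}]
We have $\cP=\cP_n$ for large $n$, so there is a lift $\cY$ of some $\cG_d$ to $\cP$. Put $Z=Z_d$ and
\[
\cE_m=\alpha_*\gamma^*\rho^*\cO_\PP(m).
\]
The line bundle $\cO_\PP(m)$ is trivial on each $U$ as in \eqref{eq:triv}. By \eqref{eq:localform} we get
\[
\cE_m|_W\simeq\cO_W\otimes R\Gamma(B,\cO)\simeq\bigoplus_i\cO_W\otimes\textstyle\bigwedge^i\QQ^r[-i].
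\]
Thus $\cE_m$ is locally split. The same description shows that its formation commutes with base change to $\PP$. So $\cE_m|_\PP\simeq\cA_d(m)$, and \eqref{eq:cohA} gives the cohomology bundles.
\end{proof}

\section{Every Thickening Carries Positive Two-Term Complexes}\label{sec:short}

We now shorten the complexes of Theorem \ref{thm:substitutes} by taking cones of general maps between them. General maps between highly twisted direct sums are used to similar effect in de Jong's proof of Gabber's theorem \cite{deJong}, where they improve the singularities of a twisted sheaf. A cone may be much less positive than the complexes it is made from, so we treat all the twists $m$ at once.

Recall that a set of coherent sheaves on $\PP$ is \emph{bounded} if its members occur, after extension of the ground field, among the fibres of one coherent sheaf on $\PP\times S$, with $S$ of finite type. We use the following facts \cite[\S 1]{FGA}. Tensor products, $\sHom$ sheaves and extensions of members of bounded sets form bounded sets, and so do the kernels and cokernels of all maps between such members. For $c\gg0$, the twists by $\cO(c)$ of all members of a bounded set are globally generated and have no higher cohomology.

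\begin{definition}[Realisable Polynomials]
A \emph{twisting sequence of type $p$} is a sequence $(\cE_m)_{m\in\ZZ}$ of locally split complexes of type $p$ on $\cP$ such that the set of bundles $E^i_m(-m)$, for $i,m\in\ZZ$, is bounded. A polynomial $p$ with non-negative integer coefficients is \emph{realisable} if some positive integer multiple of $p$ is the type of a twisting sequence.
\end{definition}

\noindent By Theorem \ref{thm:substitutes} the polynomial $(1+t)^r$ is realisable. Direct sums and shifts show that if $p$ is realisable, then so are $tp$ and the positive integer multiples of $p$.

\begin{theorem}[Two-Term Complexes]\label{thm:twoterm}
The polynomial $1+t$ is realisable.
\end{theorem}

\noindent The proof needs three lemmas. In the first two, $\cE$ and $\cF$ are locally split complexes with cohomology bundles $E^i$ and $F^i$.

\begin{lemma}[Extension of Maps]\label{lem:maps}
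Suppose that the sheaves $\sHom(E^i,F^j)\otimes\pi_k\cO_\cP$ have no higher cohomology, for all $i,j$ and all $k\geq0$. Then every collection of maps $\varphi^i\colon E^i\to F^i$ is induced by a map $\varphi\colon\cE\to\cF$.
\end{lemma}

\begin{proof}
The complex $\cK=\cF\otimes\cE^\vee$ is locally split, and $\cH^l(\cK|_\PP)=\bigoplus_i\sHom(E^i,F^{i+l})$. The Postnikov filtration of $\cO_\cP$ gives a finite filtration of $\cK$ with graded pieces $\cK|_\PP\otimes\pi_k\cO_\cP[k]$. The associated connecting maps between cohomology sheaves vanish, because this is true for $\cO_\cP$ and can be checked locally.

Hence every $\cH^l(\cK)$ is an iterated extension of sheaves $\sHom(E^i,F^j)\otimes\pi_k\cO_\cP$. Moreover the map $\cH^0(\cK)\to\bigoplus_i\sHom(E^i,F^i)$ is surjective, and its kernel is an iterated extension of the same kind. None of these sheaves has higher cohomology. So $H^0(\cP,\cK)=H^0(\PP,\cH^0(\cK))$, and this group surjects onto $\bigoplus_i\Hom(E^i,F^i)$.
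\end{proof}

\begin{lemma}[Locally Split Cones]\label{lem:cones}
Let $\varphi\colon\cE\to\cF$ be a map and let $j\in\ZZ$. Suppose that $\varphi^i$ is the inclusion of a subbundle for $i\leq j$ and is surjective for $i>j$. Then the cone $\cC$ of $\varphi$ is locally split, and its cohomology bundles fit into exact sequences
\begin{equation}\label{eq:cone}
0\longrightarrow\coker\varphi^i\longrightarrow C^i\longrightarrow\ker\varphi^{i+1}\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
The sequences come from the long exact sequence on $\PP$. For the first claim we work on a small affine open set. Write $\cE=\cE'\oplus\cE''$ and $\cF=\cF'\oplus\cF''$, where the first summands collect the copies of $\cO[-i]$ with $i\leq j$. Since $\cO$ is connective, every map $\cE''\to\cF'$ is null-homotopic. So $\varphi$ has three components
\[
\varphi'\colon\cE'\to\cF',\qquad\varphi''\colon\cE''\to\cF'',\qquad\psi\colon\cE'\to\cF''.
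\]
For $i\leq j$ choose a free complement of $\varphi^i(E^i)$ in $F^i$, and lift a basis of it to $\cF'$. By (F4) this exhibits $\varphi'$ as the inclusion of a direct summand whose complement is a sum of shifts of $\cO$. Dually, $\varphi''$ is a projection whose fibre is a sum of shifts of $\cO$. Since $\varphi'$ has a left inverse, $\psi$ factors through $\varphi'$ and can be removed by an automorphism of $\cF$. Thus $\cC$ is locally the direct sum of the cones of $\varphi'$ and $\varphi''$.
\end{proof}

For a polynomial $e=\sum e_it^i$ we write $e_{\leq j}=\sum_{i\leq j}e_it^i$ and $e_{>j}=e-e_{\leq j}$.

\begin{lemma}[One Change of Sign]\label{lem:move}
Let $p$ and $p'$ be realisable and let $j\geq0$. Suppose that
\[
p'_i>p_i\ \text{ or }\ p_i=0\quad\text{for each } i\leq j,\qquad\quad
p'_i<p_i\ \text{ or }\ p'_i=0\quad\text{for each } i>j .
\]
Put $e=p'-p$. Then $e_{\leq j}-t^{-1}e_{>j}$ is realisable.
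\end{lemma}

\begin{proof}
Choose twisting sequences $(\cE_m)$ and $(\cF_m)$ of types $ap$ and $ap'$, with the same integer $a\geq N$. For any $c$ we have
\[
\sHom(E^i_m,F^l_{m+c})=\sHom\big(E^i_m(-m),\,F^l_{m+c}(-m-c)\big)\otimes\cO(c).
\]
The first factor on the right belongs to a bounded set which does not depend on $m$ or $c$. So we can fix one $c$ such that, for all $m,i,l$, these bundles are globally generated and their tensor products with the $\pi_k\cO_\cP$ have no higher cohomology.

Matrices of size $b\times b'$ that are not of maximal rank have codimension $|b-b'|+1$. When $E^i_m$ and $F^i_{m+c}$ are both non-zero, their ranks differ by at least $N$. By global generation, a general map $\varphi^i_m\colon E^i_m\to F^i_{m+c}$ therefore has maximal rank at every point of $\PP$. Such a map exists over the infinite field $\QQ$. It is the inclusion of a subbundle for $i\leq j$, and it is surjective for $i>j$.

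By Lemma \ref{lem:maps} these maps are induced by some $\varphi_m\colon\cE_m\to\cF_{m+c}$. By Lemma \ref{lem:cones} its cone $\cC_m$ is locally split of type $a(e_{\leq j}-t^{-1}e_{>j})$. Since $c$ is fixed, the bundles $E^i_m(-m)$ and $F^i_{m+c}(-m)$ form bounded sets. By \eqref{eq:cone} so do the bundles $C^i_m(-m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twoterm}]
Suppose that $p=(1+t)q$ is realisable, where $q=q_0+\dots+q_{n-1}t^{n-1}$ has positive integer coefficients and $n\geq2$. We will find a realisable polynomial of the same form with $n-1$ in place of $n$. Starting from $(1+t)^r$, this proves the theorem by descending induction.

Put $\tilde p=(1+t)(q-q_0)/t$. It has degree $n-1$ and positive coefficients. Since $p_0=q_0$, we also have $\tilde p=(p-p_0)/t-p_0$. Choose first an integer $u$ and then an integer $v\geq2$ such that
\[
u\tilde p_i>p_i\ \ (0\leq i\leq n-1),\qquad uq_{i+1}>q_i\ \ (0\leq i\leq n-2),\qquad vp_{i-1}>up_i\ \ (1\leq i\leq n).
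\]
Apply Lemma \ref{lem:move} to the pair $(vtp,\ up)$, with $j=0$. It shows that
\[
up_0+t^{-1}\big(vtp-u(p-p_0)\big)=vp-u\tilde p
\]
is realisable. Now apply it to the pair $(vp-u\tilde p,\ (v-1)p)$, with $j=n-1$. The difference is $e=u\tilde p-p$. Its coefficients are positive in degrees $0,\dots,n-1$, and $e_n=-p_n=-q_{n-1}$. We conclude that
\[
u\tilde p-p+q_{n-1}t^n+q_{n-1}t^{n-1}=(1+t)\sum_{i=0}^{n-2}(uq_{i+1}-q_i)\,t^i
\]
is realisable. By the choice of $u$ it has the required form.
\end{proof}

\section{Resolving Complexes by Vector Bundles}\label{sec:main}

\subsection{Extending an ample line bundle as a subbundle}
We now allow any characteristic.

\begin{prop}\label{prop:sub}
Let $\cP$ be a thickening of $\PP$ over a prime field. There are an integer $q\geq1$, a vector bundle $V$ on $\cP$ and a subbundle $\cO_\PP(q)\subset V|_\PP$ all of whose sections extend to sections of $V$. In characteristic zero one can take $q=1$.
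\end{prop}

\begin{proof}
In characteristic $\ell>0$ the argument is well known. The obstruction groups in (F2) are killed by $\ell$, so $\cO_\PP(\ell^n)$ extends to $\cP_n$. Let $V$ be a high power of an extension to $\cP$. Its sections extend by (F2) and Serre vanishing.

In characteristic zero, Theorem \ref{thm:twoterm} gives a twisting sequence of type $a(1+t)$, with $a>0$. Let $\cE=\cE_m$, with cohomology bundles $E^0$ and $E^1$. We take $m$ so large that $E^0(-1)$ and $E^1$ are globally generated and the sheaves $E^i\otimes\pi_k\cO_\cP$ have no higher cohomology.

Choose a surjection $\cO_\PP^{\oplus b}\to E^1$. By Lemma \ref{lem:maps} it is induced by a map $\cO_\cP^{\oplus b}[-1]\to\cE$. Let $V'$ be the cone of this map. By Lemma \ref{lem:cones}, with $j=0$, the complex $V'$ is a vector bundle, and there is an exact sequence
\[
0\longrightarrow E^0\longrightarrow V'|_\PP\longrightarrow\cO_\PP^{\oplus b}\longrightarrow E^1\longrightarrow0 .
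\]
By Lemma \ref{lem:maps} again, every section of $E^0$ is induced by a map $\cO_\cP\to\cE$. It therefore extends to a section of $V'$.

Finally, choose $c$ sections that generate the non-zero bundle $E^0(-1)$. Together they embed $\cO_\PP(1)$ as a subbundle of $(E^0)^{\oplus c}$. We take $V=(V')^{\oplus c}$.
\end{proof}

\subsection{The Resolution Theorem}

\begin{theorem}[Resolution Theorem]\label{thm:main}
Let $X$ be a quasi-compact derived scheme over a field, and let $L$ be an ample line bundle on $X_0$. Then:
\begin{enumerate}
\item there is a vector bundle $V$ on $X$ such that a positive power of $L$ is a subbundle of $V|_{X_0}$;
\item there is a torsor $T\to X$ under a vector bundle whose total space $T$ is affine;
\item $X$ has the strong resolution property.
\end{enumerate}
\end{theorem}

\noindent Statement (2) is the derived form of Jouanolou's device \cite{Jouanolou}.

\begin{proof}
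(1) Replace $L$ by a power having sections $x_0,\dots,x_N$ whose non-vanishing loci are affine and cover $X_0$. Repeating a section if needed, we may assume $N\geq2$. These sections define an affine morphism $f_0\colon X_0\to\PP$ to projective space over the prime field. By Lemma \ref{lem:reduction} it extends to a morphism $X_N\to\cP$, where $\cP$ is a thickening of $\PP$.

Pull back the bundle of Proposition \ref{prop:sub}. We get a vector bundle $V$ on $X_N$, a subbundle $L^q\subset V|_{X_0}$, and sections $s_0,\dots,s_N$ of $V$ that extend $x_0^q,\dots,x_N^q$. Since $f_0$ is affine, quasi-coherent sheaves on $X_0$ have no cohomology in degrees above $N$. By (F2), $V$ and the $s_i$ extend to $X$.

(2) Put $W=V^{\oplus(N+1)}$ and $s=(s_0,\dots,s_N)$. The section $s$ vanishes nowhere. Let $g\colon T\to X$ be the affine bundle of linear forms $\lambda$ on $W$ with $\lambda(s)=1$. It is a torsor under $(W/\cO_Xs)^\vee$.

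Let $T'\to X_0$ be the analogous bundle for the section $(x_0^q,\dots,x_N^q)$ of $(L^q)^{\oplus(N+1)}$. On $T'$ the functions $\lambda_i(x_i^q)$ add up to $1$. The non-vanishing locus of the $i$-th one is a principal open set in the inverse image of the affine set $\{x_i\neq0\}$, so it is affine. Hence $T'$ is affine. Restriction of linear forms gives a morphism $T_0\to T'$. It is affine, because both schemes are affine over $X_0$. Therefore $T_0$ is affine, and so is $T$.

(3) We have $g_*\cO_T=\varinjlim_j\Sym^jW$, the transition maps being multiplication by $s$. This is checked locally, where $s$ is part of a basis. Let $\cF$ be a complex on $X$. As $X$ is quasi-compact and separated,
\[
H^0(T,g^*\cF)=\varinjlim_jH^0(X,\cF\otimes\Sym^jW)=\varinjlim_j\Hom\big((\Sym^jW)^\vee,\cF\big).
\]
Let $G\subset\cH^0(\cF)$ be the sum of the images of all maps $(\Sym^jW)^\vee\to\cF$. Since $g$ is flat and $T$ is affine, the group above generates the sheaf $\cH^0(g^*\cF)=g_0^*\cH^0(\cF)$, where $g_0\colon T_0\to X_0$ is the truncation of $g$. Each of its elements defines a section of the subsheaf $g_0^*G$. So $g_0^*G=g_0^*\cH^0(\cF)$, and faithful flatness gives $G=\cH^0(\cF)$.
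\end{proof}

The usual consequences of the resolution property follow as in \cite{AnnalaAmple} and \cite{Totaro}.

\begin{corollary}
Let $X$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item Every perfect complex on $X$ of Tor-amplitude $[a,b]$ is an iterated extension of complexes $V_i[-i]$, for $a\leq i\leq b$, where the $V_i$ are vector bundles. In particular, vector bundles generate $K_0(X)$.
\item $X\simeq[U/GL_n]$ for some $n$ and some quasi-affine derived scheme $U$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $a=b$ the complex is a shifted vector bundle. If $a<b$, its sheaf $\cH^b$ is of finite type. So the complex receives a map from some $V_b[-b]$ which is surjective on $\cH^b$. The cone has Tor-amplitude $[a,b-1]$, and we conclude by induction.

(2) The bundle $V$ constructed above has constant rank. Let $U$ be its frame bundle. The morphism $U_0\to X_0$ is affine, so $L^q$ is ample on $U_0$. On $U_0$ the bundle $L^{-q}$ is a quotient of the trivial bundle $V^\vee$, so it is globally generated. Hence $\cO_{U_0}=L^q\otimes L^{-q}$ is ample. Thus $U_0$ is quasi-affine, and so is $U$.
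\end{proof}

\begin{remark}
The theorem applies to the derived schemes of \cite{Annala} and to Example \ref{ex:P3}, on which no ample line bundle extends. Our construction does not give a useful bound for the rank of $V$.
\end{remark}

\noindent The proof uses the gerbes $\cG_d$ over $\QQ$ and tensor powers in positive characteristic. It does not cover mixed characteristic, which suggests the following.

\begin{problem}
Decide whether Theorem \ref{thm:main} holds for derived schemes over $\ZZ$, and for spectral schemes over the sphere.
\end{problem}

\section{Ample Line Bundles versus Ample Families}\label{sec:counter}

For an ordinary scheme the resolution property already follows from the existence of an ample \emph{family} of line bundles, and every smooth separated variety has such a family \cite[Exp.~II, \S 2.2]{SGA6}. In view of Theorem \ref{thm:main} one is led to ask:

\begin{question}
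Let $X$ be a derived scheme whose truncation has the resolution property, or even an ample family of line bundles. Does $X$ have the resolution property?
\end{question}

\noindent We show that it need not. In this section the ground field is $\CC$.

\begin{theorem}[Failure of the Resolution Property]\label{thm:counter}
There are a proper quasi-smooth derived scheme $X$, whose truncation $X_0$ is a smooth variety of dimension five, and a line bundle $\Lambda$ on $X_0$, such that
\[
\Hom(V|_{X_0},\Lambda)=0
\]
for every vector bundle $V$ on $X$. In particular $X_0$ has the resolution property and $X$ does not.
\end{theorem}

\noindent The derived structure will force a Chern class to vanish, and this will force semistability. Vanishing Chern classes and stability are also the ingredients of Voisin's examples of coherent sheaves without locally free resolutions on non-algebraic complex tori \cite{Voisin}. The idea of changing the sign of an intersection form by flops appears in Oguiso's examples of Moishezon threefolds \cite{Oguiso}.

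\subsection{A non-projective Calabi--Yau threefold}
Let $Y'\subset(\PP^1)^4$ be a general hypersurface of multidegree $(2,2,2,2)$. It is smooth. By the Lefschetz theorem, $\Pic Y'$ is freely generated by the pull-backs $h_1,\dots,h_4$ of the point classes. We have $h_i^2=0$, and $h_ih_jh_k=2$ for distinct $i,j,k$.

In the coordinates $[u:v]$ of the $i$-th factor the equation of $Y'$ is $g_0u^2+g_1uv+g_2v^2$, where $g_0,g_1,g_2$ are general forms of multidegree $(2,2,2)$. They have $48$ common zeros, all transversal. So the projection $Y'\to(\PP^1)^3$ that forgets the $i$-th factor has exactly $48$ fibres of positive dimension. We call them the \emph{lines of direction $i$}. The degree of $h_j$ on such a line is $\delta_{ij}$. Its normal bundle is the kernel of $(u^2,uv,v^2)\colon\cO^{\oplus3}\to\cO(2)$, that is $\cO(-1)^{\oplus2}$.

The $192$ lines are pairwise disjoint. Indeed, the pairs of meeting coordinate lines of $(\PP^1)^4$ with two given distinct directions form a family of dimension four, while containing such a pair imposes five independent conditions on the equation.

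Let $Y^{(i)}$ be the flop of the $48$ lines of direction $i$, taken over the Stein factorisation of the $i$-th projection. It is a smooth projective threefold \cite[Theorem 6.14]{KM}, and near each line the flop is an Atiyah flop. Remove from $Y^{(i)}$ the lines of the other three directions. We glue the four resulting varieties along their common open set, the complement in $Y'$ of all the lines, and obtain a smooth scheme $Y$. There are birational morphisms
\[
Y'\xleftarrow{\ \tau\ }\widehat Y\xrightarrow{\ \sigma\ }Y ,
\]
where $\tau$ is the blow-up of the $192$ lines and $\sigma$ is the blow-up of the $192$ flopped curves. Since $\widehat Y$ is projective and $\sigma$ is proper and surjective, $Y$ is separated and proper.

Each exceptional divisor $D_\nu$ is isomorphic to $\PP^1\times\PP^1$, with normal bundle $\cO(-1,-1)$. Let $l_\nu$ be the ruling contracted by $\tau$ and $n_\nu$ the ruling contracted by $\sigma$. Put
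\[
H=\tau^*(h_1+h_2+h_3+h_4),\qquad D=\sum_\nu D_\nu .
\]
The class $H$ is nef, and $H\cdot D_\nu=l_\nu$. For the form $\langle\xi,\xi'\rangle=\xi\cdot\xi'\cdot H$ on divisor classes we find
\begin{equation}\label{eq:numbers}
\langle H,H\rangle=48,\qquad\langle H,D\rangle=0,\qquad\langle D,D\rangle=-192 .
\end{equation}
We also have the numerical equivalence
\begin{equation}\label{eq:Hsquare}
H^2\equiv\frac14\sum_\nu(n_\nu-l_\nu).
\end{equation}
Indeed, both sides have degree $12$ on each $\tau^*h_i$ and degree $0$ on each $D_\nu$, and these classes generate $\Pic\widehat Y$.

\subsection{An inequality for all vector bundles}
On $\widehat Y$, degrees and slopes are taken with respect to $H^2$. Harder--Narasimhan filtrations and Bogomolov's inequality are available for the nef and big class $H$, see \cite[\S 1 and Theorem 3.2]{Langer}. The inequality says that a semistable torsion-free sheaf $G$ satisfies
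\begin{equation}\label{eq:bog}
2\ch_2(G)\cdot H\leq\frac{\langle c_1(G),c_1(G)\rangle}{\operatorname{rk}G}.
\end{equation}

\begin{prop}[Bogomolov Inequality without Stability]\label{prop:ineq}
Let $E$ be any non-zero vector bundle on $Y$. Let $r_j$ and $\mu_j$ be the ranks and slopes of the Harder--Narasimhan factors of $\sigma^*E$. Then
\[
2\ch_2(\sigma^*E)\cdot H\leq-\frac1{16}\sum_jr_j\mu_j^2 .
\]
In particular, if $\ch_2(\sigma^*E)\cdot H=0$, then $\sigma^*E$ is semistable of degree zero.
\end{prop}

\begin{proof}
Let $0=F_0\subset\dots\subset F_k=\sigma^*E$ be the filtration, and put
\[
\xi_j=c_1(F_j/F_{j-1}),\qquad a_j=\langle\xi_j,H\rangle=r_j\mu_j,\qquad b_j=-\tfrac14\langle\xi_j,D\rangle .
\]
By the Hodge index theorem the form $\langle\ ,\ \rangle$ is negative semi-definite on the orthogonal complement of $H$. With \eqref{eq:numbers} this gives
\[
\langle\xi_j,\xi_j\rangle\leq\frac{\langle\xi_j,H\rangle^2}{48}-\frac{\langle\xi_j,D\rangle^2}{192}=\frac{a_j^2}{48}-\frac{b_j^2}{12}.
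\]
Adding up \eqref{eq:bog} over the factors, we obtain
\begin{equation}\label{eq:sum}
2\ch_2(\sigma^*E)\cdot H\leq\frac1{48}\sum_j\frac{a_j^2}{r_j}-\frac1{12}\sum_j\frac{b_j^2}{r_j}.
\end{equation}

It remains to compare the two sums. The sheaf $F_j$ is saturated, so it is a subbundle outside a set of codimension two. Hence the map $\det F_j\to\bigwedge^{\operatorname{rk}F_j}\sigma^*E$ is non-zero on a general ruling $n_\nu$ of $D_\nu$. The bundle $\sigma^*E$ is trivial on that curve, so $c_1(F_j)\cdot n_\nu\leq0$, with equality for $j=k$. By \eqref{eq:Hsquare},
\[
S_j:=\sum_{i\leq j}(b_i-a_i)=-\frac14\sum_\nu c_1(F_j)\cdot n_\nu\geq0,\qquad S_k=0 .
\]
We have $b_j^2\geq a_j^2+2a_j(b_j-a_j)$, and the slopes $\mu_j$ decrease. Summation by parts gives
\[
\sum_j\frac{b_j^2-a_j^2}{r_j}\geq2\sum_j\mu_j(b_j-a_j)=2\sum_{j<k}(\mu_j-\mu_{j+1})S_j\geq0 .
\]
Substituting in \eqref{eq:sum} proves the inequality, since $\frac1{48}-\frac1{12}=-\frac1{16}$.
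\end{proof}

\subsection{The derived scheme}
We construct $X$ as a twisted family, over $\PP^2$, of copies of the shifted tangent bundle of $Y$. The twist uses the action of $B\mathbb{G}_a$ on that bundle through the de Rham differential, see \cite{BZN}. We describe it by an explicit sheaf of dg algebras.

Let $J\subset\PP^2\times(\PP^2)^\vee$ be the complement of the incidence divisor. It is an affine variety, and it is an affine plane bundle over $\PP^2$. Let $\cD$ be the direct image on $\PP^2$ of the relative de Rham complex $\Omega^\bullet_{J/\PP^2}$. It is a commutative dg algebra that resolves $\cO_{\PP^2}$. Its terms are quasi-coherent, and none of their twists has higher cohomology. Hence a generator $\omega$ of $H^2(\PP^2,\cO(-3))$ is represented by a closed element $\beta\in\Gamma(\PP^2,\cD^2(-3))$.

On $Y\times\PP^2$ consider the sheaf of graded commutative algebras
\[
\cR=\bigoplus_{k=0}^3\Omega^k_Y\boxtimes\cD(-3k),\qquad\partial=d_\cD+\beta\,d_Y ,
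\]
where $\Omega^k_Y\boxtimes\cD^l(-3k)$ has degree $l-k$ and $d_Y$ is the de Rham differential of $Y$. The operator $\partial$ is a derivation of degree one. It has square zero, because $\beta$ is closed and $d_Y^2=0$.

\begin{lemma}[The Derived Scheme $X$]\label{lem:X}
The pair $X=(Y\times\PP^2,(\cR,\partial))$ is a proper quasi-smooth derived scheme. Its truncation is $Y\times\PP^2$, and $\pi_1\cO_X=\Omega^1_Y\boxtimes\cO(-3)$. Up to sign, its class $\kappa_0$ is the composite
\[
\Omega^1_{Y\times\PP^2}\longrightarrow\Omega^1_Y\boxtimes\cO\xrightarrow{\ \omega\ }\Omega^1_Y\boxtimes\cO(-3)[2].
\]
\end{lemma}

\begin{proof}
Over an affine open subset of $\PP^2$ write $\beta=d_\cD\eta$, with $\eta$ of degree one, and put $\vartheta=\eta\,d_Y$. This is a derivation of degree zero. Since $\eta^2=0$, we have $\vartheta^2=0$ and $\vartheta(y)\vartheta(y')=0$ for all local sections $y,y'$. So $1+\vartheta$ is an algebra automorphism, with inverse $1-\vartheta$. From $[d_\cD,\vartheta]=\beta\,d_Y$ and $d_Y^2=0$ we get
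\[
(1-\vartheta)\,d_\cD\,(1+\vartheta)=\partial .
\]
Thus $(\cR,\partial)$ is locally quasi-isomorphic, as a sheaf of dg algebras, to $\bigoplus_k\Omega^k_Y\boxtimes\cO(-3k)[k]$ with zero differential. The latter is the structure sheaf of the derived zero locus of the zero section of $T_Y\boxtimes\cO(3)$. So $X$ is a quasi-smooth derived scheme with the stated $\pi_0$ and $\pi_1$. It is proper because its truncation is.

The structure sheaf of $X_1$ is the quotient of $\cR$ by the summands with $k\geq2$. By the formula for $\partial$, this quotient is the square-zero extension of $\cO_Y\boxtimes\cD\simeq\cO_{Y\times\PP^2}$ defined by the derivation $\beta\,d_Y$. This identifies $\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $X$ be as in Lemma \ref{lem:X}. Let $V$ be a non-zero vector bundle on $X$ and put $E=V|_{X_0}$. Let
\[
A\in H^1\big(Y\times\PP^2,\ \End E\otimes(\Omega^1_Y\boxtimes\cO)\big)
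\]
be the component of $\At(E)$ along $Y$. Since $E$ extends to $X_1$, fact (F2) and Lemma \ref{lem:X} give $\omega\cup A=0$. We compose with $A$, take the exterior product of the forms, and take the trace. This yields
\[
\omega\cup\tr(A^2)=0\quad\text{in}\quad H^4\big(Y\times\PP^2,\Omega^2_Y\boxtimes\cO(-3)\big)=H^2(Y,\Omega^2_Y)\otimes\CC\omega .
\]
By the K\"unneth formula $\tr(A^2)$ lies in $H^2(Y\times\PP^2,\Omega^2_Y\boxtimes\cO)=H^2(Y,\Omega^2_Y)$, and cup product with $\omega$ is injective on this space. Therefore $\tr(A^2)=0$.

For a closed point $z\in\PP^2$ let $E_z$ be the restriction of $E$ to $Y\times\{z\}$. The class $A$ restricts to $\At(E_z)$, so $\ch_2(E_z)$ vanishes in Hodge cohomology. Pulling back to the projective variety $\widehat Y$ we find $\ch_2(\sigma^*E_z)\cdot H=0$. By Proposition \ref{prop:ineq}, $\sigma^*E_z$ is semistable of degree zero.

Let $S\subset Y$ be any prime divisor, and put $\Lambda=\cO_Y(-S)\boxtimes\cO$. The divisor $\sigma^*S$ is the strict transform of $S$ plus a combination of the $D_\nu$. The first has positive degree and the others have degree zero. So $\sigma^*\cO_Y(-S)$ has negative degree, and semistability gives $\Hom(E_z,\cO_Y(-S))=0$. Thus every map $E\to\Lambda$ vanishes on all the slices $Y\times\{z\}$. Since $X_0$ is reduced, the map is zero.
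\end{proof}

\end{document}
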